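# Stochastic resonance of the idler in the monostable Duffing amplifier: a theory without closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic resonance (SR) in a pumped Duffing oscillator is well understood when the pump makes the oscillator bistable. Below the bistability threshold, SR of the signal-to-noise ratio (SNR) has been predicted from a mean-field closure. We treat this regime without closure, using the averaged equation of motion. We first obtain the response kernels of every order in closed form, at any noise level. We then consider a detuning $\Delta$ much larger than the damping $\gamma$. For every pump amplitude below threshold, we prove that the idler SNR has a peak at the noise level $D\simeq4\gamma\Delta/(17\alpha)$, where $\alpha$ is the Duffing constant, and we find its height. The peak exceeds the weak-noise minimum by a factor of at least $(\Delta/\gamma)^{5/3-o(1)}$. In the same limit, the pump and signal SNRs tend to a strictly decreasing function of the noise level.

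## I. Introduction

Added noise can improve the output of a periodically forced nonlinear system. This effect, stochastic resonance [1,2], takes its strongest form when the SNR itself grows over some range of noise levels.

Two mechanisms have been established for the underdamped single-well Duffing oscillator. In the first, noise tunes the vibration frequency to the drive and so enhances the linear response [3]. The SNR can also grow if the frequency has an extremum as a function of energy [4]. Noise-tuned frequency doubling is a related effect [5]. In the second mechanism, a strong pump creates two attractors and a weak signal modulates the switching between them. Dykman *et al.* [6] showed that the signal and idler SNRs then display SR, but only near the line where the attractors are equally populated. Chan and Stambaugh [7] observed this in a micromechanical oscillator.

Batista, Lisboa de Souza and Moreira [8] studied the monostable amplifier. They split the motion into coherent and fluctuating parts, closed the equations in a mean-field manner, and predicted SR in the pump, signal and idler SNRs. The closure has no error control, so it does not decide which of these resonances exist.

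Here we remove the closure and prove three results.

1. The response kernels of all orders are explicit rational functions of $2\times2$ matrix exponentials. Their series converges with a stated error bound (Theorem 1).
2. At weak drive and detunings up to three times the cusp detuning, the pump and signal SNRs decrease strictly with the noise level (Theorem 2).
3. At large $\Delta/\gamma$, the idler shows SR for all pump amplitudes below threshold, however small, and its enhancement diverges as a power of $\Delta/\gamma$ (Theorem 3).

The third result is the main one. To our knowledge, it is the first proof of SR in four-wave mixing without bistability.

Several ingredients come from earlier work. Dykman and Krivoglaz found the exact linear response [9], and McDonald and Clerk diagonalized the undriven quantum problem in each angular sector [10]. Theorem 1 carries this solvability to all orders in the drive. The resonant layer of Sec. IV, and the integral that fixes our prefactor, are known from the collisional saturation of plasma waves [11]. Our resolvent estimate adapts a standard argument for shear flows [12].

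Section II defines the model. Section III gives the exact response and the weak-drive SNR. Section IV establishes SR of the idler, and Sec. V discusses the scope of the results.

## II. The Duffing amplifier in the rotating frame

The amplifier obeys

$$\ddot x+\gamma\dot x+x+\alpha x^3=F_p\cos\omega_pt+F_s\cos(\omega_st+\phi)+\eta(t),\tag{1}$$

with $\alpha>0$ and Gaussian noise satisfying $\langle\eta(t)\eta(t')\rangle=2D\delta(t-t')$. We assume that the damping, the detunings and the nonlinear frequency shift are small compared with the natural frequency. Setting $x=(2/3\alpha)^{1/2}(ze^{i\omega_pt}+\text{c.c.})$ and averaging gives the standard envelope equation [6,9]

$$\dot z=-(\Gamma+i\Delta)z+i|z|^2z+f(t)+\xi(t),\qquad f(t)=f_p+f_se^{i\delta t}.\tag{2}$$

Here $\xi$ is isotropic complex white noise with $\langle\xi(t)\bar\xi(t')\rangle=2\Gamma T\delta(t-t')$, and

$$\Gamma=\frac\gamma2,\quad \Delta=\omega_p-1,\quad \delta=\omega_s-\omega_p,\quad T=\frac{3\alpha D}{4\gamma},\quad |f_{p,s}|^2=\frac{3\alpha F_{p,s}^2}{32}.\tag{3}$$

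All our theorems concern Eq. (2).

Without noise or signal, the fixed points satisfy $|f_p|^2=I[\Gamma^2+(\Delta-I)^2]$, where $I=|z|^2$. Bistability requires $\Delta>\sqrt3\,\Gamma$ and sets in at the local minimum of the right-hand side. This minimum is at most $\Gamma^2\Delta$. The range $|f_p|\le\Gamma\sqrt\Delta$ therefore contains every pump amplitude below threshold.

For $T>0$ the noise is nondegenerate and $|z|^2$ is a Lyapunov function, so there is a unique attracting periodic state [13]. To first order in $f_s$,

$$\langle z(t)\rangle=A_p+\chi_d(\delta)f_se^{i\delta t}+\chi_i\bar f_se^{-i\delta t}.$$

The three terms are the pump, signal and idler responses. Let $S(\nu)$ be the Fourier transform, with kernel $e^{-i\nu t}$, of the covariance of $z(t)$ and $\bar z(0)$ when only the pump is on. Up to a common factor of 4, the SNRs of Ref. [8] are

$$\mathrm{SNR}_p=\frac{|A_p|^2}{S(0)},\qquad \mathrm{SNR}_s=\frac{|\chi_d(\delta)f_s|^2}{S(\delta)},\qquad \mathrm{SNR}_i=\frac{|\chi_if_s|^2}{S(-\delta)}.\tag{4}$$

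We shall need the known bound on linear response [14],

$$S(\nu)\ge2\Gamma T|\chi_d(\nu)|^2.\tag{5}$$

It holds at any pump amplitude. Indeed, Gaussian integration by parts shows that the cross-spectrum of $z$ and $\xi$ is $2\Gamma T\chi_d(\nu)$, and the Cauchy–Schwarz inequality then gives Eq. (5).

## III. The driven oscillator with added white noise

### A. Expansion about the thermal state

Without drive, the stationary density is $p_0=e^{-I/T}/(\pi T)$. We denote its average by $\langle\cdot\rangle_0$ and set $\|h\|^2=\langle|h|^2\rangle_0$ and $\rho(I)=e^{-I/T}/T$. The sector $\mathcal H_k\subset L^2(p_0)$ consists of functions with angular dependence $e^{-ik\arg z}$. We write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$.

For a density $p_0h$, the Fokker–Planck equation reads

$$\partial_th=-Mh+(fB_++\bar fB_-)h,\qquad M|_{\mathcal H_k}=\Gamma N+ik(\Delta-I),\tag{6}$$

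where

$$N=z\partial+\bar z\bar\partial-2T\partial\bar\partial,\qquad B_+=\bar z/T-\partial,\qquad B_-=z/T-\bar\partial.$$

The Ornstein–Uhlenbeck operator $N$ has eigenvalues $0,1,2,\dots$, and $\sqrt T B_\pm$ are its two creation operators. Thus $NB_\pm=B_\pm(N+1)$, and $B_\pm$ maps $\mathcal H_k$ to zero-mean functions in $\mathcal H_{k\pm1}$. For $k\ge0$,

$$N[\bar z^kG(I)]=\bar z^k\{-2T[IG''+(k+1)G']+2IG'+kG\}.$$

On zero-mean functions, $M+i\nu$ is coercive with real part $\Gamma N$ and has an inverse $R(\nu)$. We have

$$\|N^{1/2}RF\|\le\Gamma^{-1}\|N^{-1/2}F\|,\qquad \|N^{-1/2}B_\pm h\|\le T^{-1/2}\|h\|.\tag{7}$$

Let $V=f_pB_++\bar f_pB_-$. The pumped state and its resolvent are $h_p=\sum_n[R(0)V]^n1$ and $R_p(\nu)=\sum_n[R(\nu)V]^nR(\nu)$, whenever these series converge. In terms of them,

$$\begin{gathered}A_p=\langle zh_p\rangle_0,\qquad \chi_d(\nu)=\langle zR_p(\nu)B_+h_p\rangle_0,\qquad \chi_i=\langle zR_p(-\delta)B_-h_p\rangle_0,\\ S(\nu)=2\,\mathrm{Re}\,\langle zR_p(\nu)[(\bar z-\bar A_p)h_p]\rangle_0.\end{gathered}\tag{8}$$

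Expanding the responses produces *paths* $\langle z\,RB_\pm\cdots RB_\pm1\rangle_0$, multiplied by drive amplitudes. We call each $B_\pm$ a vertex. A path vanishes unless it ends in $\mathcal H_1$, so only odd lengths contribute.

### B. Response kernels of all orders

Take signs $\sigma=(\sigma_1,\dots,\sigma_\ell)$ with $\sum\sigma_j=1$. Put $k_1=1$ and $k_{j+1}=k_j-\sigma_j$, and define

$$U_j=e^{t_jH_{k_j}},\qquad H_k=\begin{pmatrix}\Gamma&2\Gamma T\\-ik&-\Gamma\end{pmatrix},\qquad H_k^2=\Gamma^2-2ik\Gamma T.$$

Starting from $v_0=\mathbf e=(1,0)^{\mathsf T}$, let $v_j=(m_j,n_j)^{\mathsf T}=U_jv_{j-1}+\epsilon_j\mathbf e$, with $\epsilon_j=0$ when $\sigma_j=-$. We write $f^+=f$ and $f^-=\bar f$.

**Theorem 1.** *If $q=2(|f_p|+|f_s|)/(\Gamma\sqrt T)<1$, then*

$$\langle z(t)\rangle=\sum_\sigma\int_{t_j>0}K_\sigma\prod_{j=1}^\ell f^{\sigma_j}(t-t_1-\dots-t_j)\,d^\ell t,\tag{9}$$

$$K_\sigma=-e^{\sum_j(\Gamma-ik_j\Delta)t_j}\Big(\prod_{\sigma_j=+}\partial_{\epsilon_j}\Big)\frac{\prod_{\sigma_j=-}n_j}{m_\ell+Tn_\ell}\bigg|_{\epsilon=0}.\tag{10}$$

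*The terms of order $\ell$ sum to at most $\sqrt T\,q^\ell$ in modulus.*

*Proof.* By Eq. (7), $\|RB_\pm\|\le1/(\Gamma\sqrt T)$. Since $\|z\|=\sqrt T$, this gives the bound and the convergence. The summed series is a periodic solution of Eq. (6) with unit mass, so it is the periodic state.

Under the pairing $\langle gh\rangle_0$, the transposes of $B_+$, $B_-$ and $-M$ are $\partial$, $\bar\partial$ and the undriven backward generator $L$. Hence

$$K_\sigma=\langle\partial^{\sigma_\ell}e^{t_\ell L}\cdots\partial^{\sigma_1}e^{t_1L}z\rangle_0,$$

with $\partial^+=\partial$ and $\partial^-=\bar\partial$. For $v=(m,n)^{\mathsf T}$, define $E_k(v)=z^km^{-k-1}e^{-nI/m}$. Direct differentiation and a Gaussian integral give

$$LE_k=[\Gamma-ik\Delta+(H_kv)\cdot\nabla_v]E_k,\qquad \partial E_k=-\partial_mE_{k-1},\qquad \bar\partial E_k=-nE_{k+1},\qquad \langle E_0\rangle_0=\frac1{m+Tn}.$$

Starting from $z=E_1(\mathbf e)$ and applying these identities in turn yields Eq. (10).

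It remains to check that the functions so produced are smooth and polynomially bounded, so that they coincide with the semigroup solutions. Along $\dot v=H_kv$ we have $\frac{d}{dt}\mathrm{Re}(m\bar n)=2\Gamma T|n|^2$. Therefore $m\ne0$ and $\mathrm{Re}(n/m)\ge0$, which gives the bound.

For $k<0$, $E_k$ is singular at $z=0$. The coefficients of its singular terms span the homogeneous polynomials of degree $|k|-1$ in $v$. The combination of $v$-derivatives that we apply annihilates this space at the start of each interval, because the function is smooth there. The linear flow preserves the space, so no singularity appears. ∎

For $\ell=1$, Eq. (10) is the result of Ref. [9]. For $\ell=3$, define

$$y_j=(1,T)U_3\cdots U_{j+1}\mathbf e,\qquad n_{ij}=(0,1)U_i\cdots U_{j+1}\mathbf e,$$

and let $\mathcal E$ be the exponential in Eq. (10). Each kernel is evaluated with its own $k_j$:

$$K_{-++}=-\frac{2\mathcal En_{10}y_2}{y_0^3},\qquad K_{+-+}=-\frac{2\mathcal En_{20}y_1}{y_0^3},\qquad K_{++-}=\mathcal E\left[\frac{n_{31}y_2+n_{32}y_1}{y_0^2}-\frac{2n_{30}y_1y_2}{y_0^3}\right].$$

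The weak-pump idler response at any noise level is then $\chi_i=f_p^2\chi^{(3)}+O(|f_p|^4)$, with

$$\chi^{(3)}=\int_{t_j>0}\left[K_{-++}e^{i\delta t_1}+K_{+-+}e^{i\delta(t_1+t_2)}+K_{++-}e^{i\delta(t_1+t_2+t_3)}\right]d^3t.\tag{11}$$

### C. Signal-to-noise ratio at weak drive

Define $\varphi_\nu(I)$ by $R(\nu)\bar z=\bar z\varphi_\nu$, and introduce the bilinear form $[G,H]=T^{-1}\int_0^\infty\rho IGH\,dI$. Transposition gives $\langle zR(\nu)F\rangle_0=\langle z\varphi_\nu F\rangle_0$.

The unpumped susceptibility is $\chi(\Delta+\nu)=[1,\varphi_\nu]$, and the unpumped spectrum is $2T\,\mathrm{Re}\,\chi$. With $Z=1/\chi(\Delta)$, it follows that

$$\lim_{f_p\to0}\frac{\mathrm{SNR}_p}{|f_p|^2}=\frac1{2T\,\mathrm{Re}\,Z}.\tag{12}$$

The same formula holds for $\mathrm{SNR}_s/|f_s|^2$, with $\Delta$ replaced by $\Delta+\delta$.

**Theorem 2.** *If $|\Delta|\le3\sqrt3\,\Gamma$, the ratio (12) is strictly decreasing for all $T>0$.*

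*Proof.* Expand $\psi=\varphi_0/\chi$ in the real orthonormal Laguerre eigenfunctions of $N$ in $\mathcal H_1$, whose eigenvalues are $2n+1$. The coefficients $\psi_n$ satisfy $\psi_0=1$. Pairing $M(\bar z\psi)=Z\bar z$ with its conjugate solution $z\bar\psi$ gives

$$\mathrm{Re}\,Z=\Gamma\sum_n(2n+1)|\psi_n|^2.$$

Differentiating the resolvent gives $\partial_\Gamma Z=\sum(2n+1)\psi_n^2$ and $\partial_\Delta Z=i\sum\psi_n^2$.

In the variable $z/\sqrt T$, the operator $M$ is linear in $(\Gamma,\Delta,T)$, so $Z$ is homogeneous of degree one. Euler's identity yields

$$\begin{aligned}\partial_T(T\,\mathrm{Re}\,Z)&=2\,\mathrm{Re}\,Z-\mathrm{Re}\sum_n[(2n+1)\Gamma+i\Delta]\psi_n^2\\&\ge\Gamma+\sum_{n\ge1}\big\{2(2n+1)\Gamma-|(2n+1)\Gamma+i\Delta|\big\}|\psi_n|^2.\end{aligned}$$

Every term of the last sum is nonnegative when $\Delta^2\le27\Gamma^2$. ∎

The closure of Ref. [8] shifts the squared frequency by $3\alpha\langle\delta x^2\rangle$ in the coherent part, but by $\alpha\langle\delta x^2\rangle$ in the fluctuating part. At weak drive, this mismatch produces a peak on which the SNR exceeds the bound implied by Eq. (5). That peak is an artifact of the closure.

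## IV. Stochastic resonance of the idler

Fix a constant $C_0\ge1$, and let $\Gamma/\Delta\to0$ with $\Delta>0$ and

$$0<|f_p|\le C_0\Gamma\sqrt\Delta,\qquad 0<|\delta|\le C_0\Gamma.\tag{13}$$

This covers all pumps below threshold, and signals within any fixed number of linewidths of the pump. Define

$$s=\frac\Delta T,\qquad \kappa=\pi\Big(\frac34\Big)^{1/3}\int_0^\infty e^{-t^3}dt\approx2.549,\qquad \mathcal S_0=\frac{|f_p|^4|f_s|^2}{\Delta^8}.$$

**Theorem 3.** *The following statements hold uniformly under conditions (13).*

*(a) Uniformly for $s$ in compact subsets of $(0,\infty)$,*

$$\chi_i=-\frac{\kappa f_p^2}{\Delta^4}\Big(\frac\Delta\Gamma\Big)^{4/3}s^{10/3}e^{-s}\,[1+o(1)],\tag{14}$$

$$\mathrm{SNR}_i=\frac{\kappa^2}{2\pi}\,\mathcal S_0\Big(\frac\Delta\Gamma\Big)^{8/3}s^{17/3}e^{-s}\,[1+o(1)].\tag{15}$$

*(b) For each sufficiently small $\varepsilon>0$, at the lower noise level $T=\Delta(\Gamma/\Delta)^\varepsilon$,*

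$$\mathrm{SNR}_i\le C_\varepsilon\,\mathcal S_0(\Delta/\Gamma)^{1+5\varepsilon}.\tag{16}$$

*(c) In the limit of part (a), $\mathrm{SNR}_p/|f_p|^2$ and $\mathrm{SNR}_s/|f_s|^2$ both tend to*

$$\frac{se^s|g(s)|^2}{2\pi\Delta^2},\qquad g(s)=1-se^{-s}[\mathrm{Ei}(s)+i\pi].\tag{17}$$

*This function is strictly decreasing in $T$.*

The function $s^{17/3}e^{-s}$ has a single maximum, at $s=17/3$. By part (a), the idler SNR therefore has a peak with

$$D_*\simeq\frac{4\gamma(\omega_p-1)}{17\alpha},\qquad \mathrm{SNR}_i(D_*)\simeq66.4\,\mathcal S_0(\Delta/\Gamma)^{8/3}.\tag{18}$$

By part (b), **raising the noise level to $D_*$ increases the idler SNR by a factor of at least $(\Delta/\Gamma)^{5/3-o(1)}$.**

The mechanism involves no switching. Noise populates a thin ring near $I=\Delta$, on which the oscillator is resonant with the pump. The beat between pump and signal modulates the flow of probability across this ring. The resulting population change relaxes only at the rate $\Gamma$, and it scatters the pump strongly into the idler. The noise floor stays bounded as $\Gamma\to0$.

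For comparison, at weak pump and $|\delta|\ll\Gamma$ the closure of Ref. [8] gives a maximum $|\chi^{(3)}|\simeq\Gamma^{-4}$ at $s=2$. Equation (14) gives a maximum proportional to $\Gamma^{-4/3}$ at $s=10/3$.

In the proof we scale $\Delta$ to 1 and put $w=\Gamma^{1/3}$ and $\lambda=\ln(1/w)$. All frequencies satisfy $|\nu|\le C_0\Gamma$. In Secs. IV A–C, $T$ lies in a compact subset of $(0,\infty)$.

### A. The resonant layer

Let $\|h\|_w=\|h\|+w\|N^{1/2}h\|$. Appendix A proves the following improvement of Eq. (7).

**Lemma.** *For small $\Gamma$, all $k\ne0$ and $F_1,F_2\in\mathcal H_k$,*

$$\|R(\nu)(F_1+F_2)\|_w\le C\big(w^{-1}\|F_1\|+w^{-2}\|N^{-1/2}F_2\|\big).\tag{19}$$

*The constant is independent of $k$ and grows at most as a fixed power of $1/T$ when $T\to0$.*

Using also $M=\Gamma N$ on $\mathcal H_0$, we obtain

$$\|RB_\pm h\|\le\begin{cases}Cw^{-2}\|h\|,&\text{image in }\mathcal H_k,\ k\ne0,\\ Cw^{-3}\|(N+1)^{-1/2}h\|,&\text{image in }\mathcal H_0.\end{cases}\tag{20}$$

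Introduce the layer variable $Y=(I-1)/w$ and the functions

$$a(Y)=\int_0^\infty e^{iYt-2Tt^3/3}dt,\qquad \varphi_*=w^{-1}a(Y).$$

Integration by parts gives $-2Ta''-iYa=1$ and $a^{(j)}=O(|Y|^{-1-j})$. Direct substitution then shows

$$(M+i\nu)(\bar z\varphi_*)-\bar z=\bar z\,\big[-2TwYa''+w(2I-4T)a'+(w^2+i\nu/w)a\big].$$

The right-hand side has norm $O(w^{3/2})$. By the Lemma,

$$\|\bar z(\varphi_\nu-\varphi_*)\|_w=O(w^{1/2}).\tag{21}$$

Consequently,

$$\|\bar z\varphi_\nu\|+\|I\varphi_\nu\|=O(w^{-1/2}),\qquad \|N^{1/2}\bar z\varphi_\nu\|=O(w^{-3/2}),\qquad \|(N+1)^{-1/2}\bar z\varphi_\nu\|=O(\lambda).\tag{22}$$

The last bound follows by duality. The integral of $|\varphi_*|$ over $1/2\le I\le3/2$ is $O(\lambda)$, and the $N^{1/2}$ norm controls the supremum of a test function on that interval.

Equation (21) and dominated convergence also give

$$\chi(1+\nu)\to\int_0^\infty\frac{e^{-it}\,dt}{(1-iTt)^2}=\frac iT\,g(s).\tag{23}$$

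The unpumped spectrum therefore tends to $2\pi se^{-s}$.

### B. The idler response at third order

Write $\varphi_p,\varphi_s,\varphi_i$ for $\varphi_0,\varphi_\delta,\varphi_{-\delta}$, and put $\Phi=\varphi_p+\bar\varphi_s$. Two second-order components of $h$ feed the idler. They are $f_p^2\bar z^2G_2$ and $f_p\bar f_se^{-i\delta t}G_0$, where

$$M(\bar z^2G_2)=B_+(\bar z\varphi_p)/T,\qquad (\Gamma N-i\delta)G_0=B_-(\bar z\Phi)/T.$$

Here we used $B_+(zG)=B_-(\bar zG)=-\rho^{-1}(\rho IG)'$. Transposing the last vertex gives

$$\chi^{(3)}=\int\rho\,(I\varphi_i)'G_0\,dI+\int\rho I^2\varphi_i'G_2\,dI.$$

Define $\Psi$ by $[\Gamma(N+1)-i\delta](\bar z\Psi)=\bar z\Phi$. Then $G_0=B_-(\bar z\Psi)/T$. Since $NG_0=-2T\rho^{-1}(\rho IG_0')'$, one integration of the equation for $G_0$ gives $2\Gamma T^2G_0'=\Phi+i\delta\Psi$. Integrating by parts, we reach the exact identity

$$\chi^{(3)}=-\frac{[\Phi,\varphi_i]}{2\Gamma T}-\frac{i\delta[\Psi,\varphi_i]}{2\Gamma T}+\frac{\langle I\varphi_iG_0\rangle_0}{T}+\int\rho I^2\varphi_i'G_2\,dI.\tag{24}$$

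*First term.* The function $a$ contains only positive frequencies, so $\int_{\mathbb R}a^2\,dY=0$. Equation (21) and Plancherel's theorem give

$$[\Phi,\varphi_i]=\frac{\rho(1)}{wT}\int_{\mathbb R}|a|^2dY+O(\lambda)=\frac{2\pi e^{-1/T}}{wT^2}\int_0^\infty e^{-4Tt^3/3}dt+O(\lambda).$$

*Second and third terms.* By Eq. (22), both $\|(N+1)^{1/2}\bar z\Psi\|$ and $\|G_0\|$ are $O(\lambda w^{-3})$. These two terms are therefore $O(\lambda^2w^{-3})$ and $O(\lambda w^{-7/2})$, respectively.

*Fourth term.* Let

$$b(Y)=-\frac{i}{2T}\int_0^\infty dt\,e^{iYt-Tt^3/3}\int_0^t\tau e^{-T\tau^3/3}d\tau.$$

This function solves $-2Tb''-2iYb=-a'/T$, and $b^{(j)}=O(|Y|^{-3-j})$. Substitute $w^{-3}b$ for $G_2$ and $\varphi_*$ for $\varphi_p$ in the equation for $G_2$. The residual has norm $O(w^{-1/2})$. The Lemma and Eq. (21) then give

$$\|\bar z^2(G_2-w^{-3}b)\|=O(w^{-3/2}).$$

Since $\|\bar z^2w^{-3}b\|=O(w^{-5/2})$, the fourth term equals $w^{-4}\rho(1)\int_{\mathbb R}a'b\,dY+O(w^{-3})$. The integral vanishes because both factors contain only positive frequencies.

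Collecting the four terms,

$$\chi^{(3)}=-\kappa\,w^{-4}T^{-10/3}e^{-1/T}+O(\lambda w^{-7/2}).\tag{25}$$

### C. Finite pump and noise spectral density

Successive steps of a path alternate between odd and even sectors. By Eq. (20), $\|(RV)^2\|\le C|f_p|^2w^{-5}=O(w)$. The series in Eq. (8) therefore converge throughout the range (13), and $\|R_p\|=O(w^{-3})$.

Consider a path with $2r+1$ vertices, $r\ge1$. We bound it step by step.

- The first step has norm $O(w^{-1/2})$, by Eq. (22).
- After the second step the norm is $O(\lambda w^{-3})$, by Eqs. (20) and (22).
- Each further pair of steps contributes a factor $Cw^{-5}$.
- The last vertex, transposed onto $z\varphi_\nu$, contributes $O(w^{-3/2})$.

Hence

$$|\text{path}|\le C^r\lambda\,w^{1/2}\,w^{-5r}.\tag{26}$$

At order $2r+1$ there are at most $(2r+1)4^r$ paths. In $\chi_i$ they carry a factor $|f_p|^{2r}$, so the terms with $r\ge2$ sum to $O(|f_p|^2\lambda w^{-7/2})$. Together with Eq. (25), this proves Eq. (14). The same estimate shows that $A_p/f_p$ and $\chi_d$ differ from the unpumped susceptibility by $O(w)$.

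For the spectrum, let $\Pi$ remove the mean and write

$$(\bar z-\bar A_p)h_p=\Pi(\bar zh_p)-\bar A_p(h_p-1).$$

The second term contributes $O(|f_p|^2w^{-7/2})$ to $S$, because $A_p=O(|f_p|)$ and $\|h_p-1\|=O(|f_p|w^{-1/2})$.

The first term generates paths in which one vertex is replaced by $\Pi\bar z$. Since $\bar z=T(B_++\partial)$, this vertex obeys $\|N^{-1/2}\Pi\bar zh\|\le C\|h\|$. It therefore satisfies Eq. (20) with $\|h\|$ on both right-hand sides. Such paths are bounded by $C^rw^{-5r}$, and those with $r\ge1$ contribute $O(w)$ in total. Thus

$$S(\nu)=2\pi se^{-s}+o(1).\tag{27}$$

Equations (14), (23) and (27) give Eqs. (15) and (17). Appendix B proves that the function (17) is monotonic. This completes parts (a) and (c).

### D. The idler SNR at weak noise

Now take $T=\Gamma^\varepsilon$. By Eq. (20) and the Lemma, a path with $2r+1$ vertices is bounded by $(CT^{-c})^{2r+1}w^{-5r-2}$, where $c$ is a fixed number. Choose $\varepsilon<1$ so small that $T^{-c}\le w^{-1/8}$. The series (8) then still converge, and the paths with $r\ge12$ contribute $O(|f_p|^2)$ to $\chi_i$ and $\chi_d$.

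For the finitely many remaining paths we use the variable $\zeta=z/\sqrt T$. In this variable the Hilbert space, $N$ and $\sqrt TB_\pm$ do not depend on $\Gamma$. Call a family of functions *regular* if, for every $j$, it lies within $O(\Gamma^j)$ in norm of a polynomial in $\zeta,\bar\zeta$ whose degree and coefficients are bounded independently of $\Gamma$.

On $\mathcal H_k$ with $k\ne0$, write

$$M+i\nu=M_0-ikT|\zeta|^2,\qquad M_0=\Gamma N+i(k+\nu).$$

The inverse of $M_0$ preserves degrees and has norm at most 2. Applied to a polynomial, the resolvent identity iterated $n$ times gives a polynomial and a remainder $O(T^n/\Gamma)$. Moreover, $\|\sqrt TRB_\pm\|\le1/\Gamma$, so approximation errors remain negligible. Hence $\sqrt TRB_\pm$ preserves regularity when its image lies in a sector $k\neq0$.

On $\mathcal H_0$, the operator $\Gamma R$ preserves degrees and has norm at most 1. There $\Gamma\sqrt TRB_\pm$ preserves regularity.

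A path with $2r+1$ vertices enters $\mathcal H_0$ at most $r$ times, so it is $O((\Gamma T)^{-r})$. For $2\le r\le11$, its contribution is

$$O(|f_p|^2\Gamma^{r-2}T^{-r})=O(|f_p|^2T^{-2}).$$

For $r=1$ there is a cancellation in $\chi_i$. The two paths through $\mathcal H_0$ depend on the first-order state only through $\Phi=\varphi_p+\bar\varphi_s$. The polynomial approximants of $\varphi_p$ and $\bar\varphi_s$ are smooth in $(\Gamma,\delta)$, uniformly in $T$, and are opposite at $\Gamma=\delta=0$. Therefore $\bar\zeta\Phi/\Gamma$ is regular, and $\chi^{(3)}=O(T^{-1})$.

Altogether,

$$|\chi_i|\le C_\varepsilon|f_p|^2T^{-2},\qquad \chi_d(-\delta)=-i+o(1).$$

Equation (5) now gives $S(-\delta)\ge\Gamma T$ for small $\Gamma$. Thus

$$\mathrm{SNR}_i\le C_\varepsilon|f_p|^4|f_s|^2\,\Gamma^{-1}T^{-5},$$

which is Eq. (16). ∎

## V. Conclusion

We replaced the mean-field treatment of the noisy Duffing amplifier by a convergent expansion with explicit kernels. At large $\Delta/\gamma$, the idler of the monostable amplifier has a resonance of its SNR whose position and height are given by Eq. (18). It needs neither coexisting attractors nor an extremum of the vibration frequency, and the rise of the SNR grows without bound as the damping decreases. In the regimes of Theorems 2 and 3, the pump and signal channels show no corresponding resonance.

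The results have three limitations.

- They concern the averaged equation, and so do not cover the far-detuned cases also examined in Ref. [8].
- Monotonicity of the weak-drive pump and signal SNRs is proved for detunings up to $3\sqrt3\,\Gamma$ in modulus, and for the limiting curve as $\Delta/\Gamma\to\infty$. Other detunings remain open.
- The exponent $5/3$ is established as a lower bound on the rise. We have not determined the exact depth of the weak-noise minimum.

We report no simulations. At finite $\Delta/\Gamma$ and weak pump, the idler response can be evaluated from Eq. (11). Noise-driven nanomechanical resonators already reach the regime of nonlinear spectral broadening [15], so a two-tone measurement below threshold could test Eq. (18).

## Appendix A: Proof of the resolvent estimate

Let $h=R(\nu)(F_1+F_2)$ and $X=w^{-1}\|F_1\|+w^{-2}\|N^{-1/2}F_2\|$. Every test function $\tilde h\in\mathcal H_k$ satisfies

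$$|\langle\bar{\tilde h}\,(F_1+F_2)\rangle_0|\le wX\|\tilde h\|_w.$$

Testing the equation with $h$ and taking the real part gives

$$w^2\|N^{1/2}h\|^2\le X\|h\|_w.\tag{A1}$$

The imaginary part of $M+i\nu$ is $k(I_0-I)$, with $I_0=1+\nu/k$. Let $\theta(I)$ equal $(I_0-I)/w$ on the strip $|I-I_0|\le w$, and $\mathrm{sgn}(I_0-I)$ outside it. For small $\Gamma$, the strip lies in $[1/2,3/2]$.

Denote by $h'$ the $I$-derivative of the radial profile of $h$. Then $\|N^{1/2}h\|^2\ge2T\int\rho I|h'|^2dI$, and $\|\theta h\|_w\le C\|h\|_w$. Testing with $\theta h$ and taking the imaginary part gives

$$w\int_{|I-I_0|>w}\rho|h|^2dI\le CwX\|h\|_w+Cw^2\|h\|\,\|N^{1/2}h\|.\tag{A2}$$

The last term bounds $2\Gamma T\,|\int\rho I\theta'\bar hh'\,dI|$.

Since $N\ge1$ on $\mathcal H_k$, integrating $(\rho|h|^2)'$ shows that $\rho|h|^2\le CT^{-1}\|h\|\,\|N^{1/2}h\|$ on $[1/2,3/2]$. The strip thus contributes at most $CT^{-1}w\|h\|\,\|N^{1/2}h\|$ to $\|h\|^2$.

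Adding this to Eq. (A2) divided by $w$, and using Young's inequality and Eq. (A1), we obtain $\|h\|_w^2\le CX\|h\|_w$. For bounded $T$, every constant above is independent of $k$ and bounded by a fixed power of $1/T$. ∎

## Appendix B: Monotonicity of the limiting pump and signal SNR

We must show that $se^s|g|^2$ increases with $s$. Write $g=g_1-ig_2$, where $g_2=\pi se^{-s}$. From $sg'=(1-s)g-1$,

$$(se^s|g|^2)'=e^sP,\qquad P=(3-s)(g_1^2+g_2^2)-2g_1.$$

We use the tabulated values $\mathrm{Ei}(1/3)\approx-0.158$, $\mathrm{Ei}(3/2)\approx3.301$ and $\mathrm{Ei}(3)\approx9.934$.

For $s\le1/3$, we have $g_1>1$, so $P>0$.

For $1/3\le s\le3/2$, we have $(3-s)g_2>9/8$. Minimizing over $g_1$ gives $P\ge(3-s)g_2^2-1/(3-s)>0$.

For $s\ge3/2$, we have $g_1<0$, because $g_1(3/2)<0$ and $g_1'<0$ at any zero. Thus $P>0$ for $3/2\le s\le3$.

For $s>3$, put $A=-g_1$. It obeys $sA'=1-(s-1)A$, with $A(3)\approx0.484$. Comparing slopes at a possible first contact shows that $1/s<A<1/2$ for $s\ge3$, and that $A<3/[2(s-3)]$ for $s\ge6$. Hence $(s-3)A<3/2$ throughout, and

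$$P>\frac A2-(s-3)g_2^2>\frac{1-2\pi^2s^3(s-3)e^{-2s}}{2s}.$$

The subtracted term is largest at $s=(5+\sqrt7)/2$, where it is less than $1/2$. Therefore $P>0$. ∎
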